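\documentclass[a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{PROP}[Th]{Proposition}
\newtheorem{LEMMA}[Th]{Lemma}
\newtheorem{COR}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{REM}[Th]{Remark}

\def\M{\mathcal M}
\def\B{\mathcal B}
\def\K{\mathcal K}
\def\Or{\mathcal O}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\tH{\widetilde H}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A GAP THEOREM FOR THE CONGRUENCE TOWER OF A SURFACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 57K20; Secondary 20E18, 20J06, 14H10}
\keywords{Mapping class group, congruence subgroup, completed cohomology,
complex of arcs.}

\begin{abstract}
Two conjectures of Grothendieck and Ivanov together predict that every
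mod $p$ cohomology class of positive degree of a congruence subgroup of a
mapping class group dies on a smaller congruence subgroup. We prove that
this cannot fail in low degrees only. One surviving class in genus $g$
forces surviving classes of degree at least $h-pg-1$ in every genus
$h\geq pg+2$ such that $p-1$ divides $2(h-g)$. Hence vanishing in high
degrees, in a single large genus, implies vanishing in all positive degrees
in genus $g$, and with it the congruence subgroup property for $p$-group
covers of congruence covers. The conjectures themselves are not settled.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{introduction}

Write $\Sigma_{g,n}$ for a compact connected oriented surface with genus $g$
and $n$ boundary circles, and $\M_{g,n}$ for its mapping class group. We
drop $n$ when it is zero. The Lego--Teichm\"uller game of
Grothendieck~\cite{Groth} asks to reconstruct all these groups from small
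pieces. At the level of generators and relations the game is understood:
following~\cite{HT}, the complex of pant decompositions was shown to be
simply connected in~\cite{HLS}, and again, starting from presentations of
the groups, by Benvenuti and Piergallini in~\cite{BP}.

Grothendieck's real object, however, was the profinite version of the tower,
that is, the system of all finite covers of the moduli spaces of curves.
Its symmetries are now much better understood (see~\cite{Schneps}), but two
basic conjectures on the covers themselves remain open:

\begin{description}
\item[asphericity] (Grothendieck, see~\cite{Oda}) every cohomology class of
positive degree, with finite coefficients, of a finite index subgroup of
$\M_g$ dies on a smaller finite index subgroup;
\item[congruence subgroup property] (Ivanov~\cite{Ivanov}) every finite
index subgroup of $\M_g$ is a {\em congruence subgroup}, which means that it
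contains the kernel of $\M_g\to\Out(\pi_1(\Sigma_g)/K)$ for some
characteristic subgroup $K$ of finite index.
\end{description}

Both hold for $g\leq 2$, where the groups are built from braid groups
\cite{DDH,Asada,Oda,Boggi09}. For the state of the second one in higher
genus see \cite[Question 9.6]{DGS}.

Fix a prime $p$, and let $g\geq2$. The obstruction we study is the
{\em completed cohomology}
$$\tH^k(\M_g)=\varinjlim_U H^k(U;\F_p),$$
where $U$ runs over the congruence subgroups. We put
$$d_p(g)=\max\{k:\tH^k(\M_g)\neq0\}.$$
The two conjectures together give $d_p(g)=0$. This equality says that the
congruence completion of $\M_g$ computes the mod $p$ cohomology of all
congruence subgroups. Its degree one part says that every normal subgroup of
$p$-power index in a congruence subgroup is again a congruence subgroup.
Harer's theorem~\cite{Harer} gives $d_p(g)\leq4g-5$, and
Reinecke~\cite{Reinecke} recovered a bound of this kind at infinite level by
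$p$-adic geometry. Such vanishing theorems concern high degrees, and seem at
first to have no bearing on the low ones, where the congruence subgroup
problem lives.

We show that the high degrees do control the low ones.

\begin{Th}\label{main}
Let $g\geq2$ and $h\geq pg+2$, and suppose that $p-1$ divides $2(h-g)$. If
$d_p(g)>0$, then
$$d_p(h)\;\geq\;d_p(g)+h-pg-2.$$
\end{Th}

The divisibility condition is empty for $p=2,3$. For these primes, then,
either $d_p$ is identically zero, or $h-c\leq d_p(h)\leq4h-5$ for a constant
$c$ and all $h$. For instance, the inequality $d_2(h)\leq h-8$ for one value
of $h$, however large, would give $d_2(3)=0$.

We do not decide which alternative holds, and we prove neither conjecture.
Two further unconditional results are obtained on the way. If $d_p(g)>0$,
the top completed cohomology group has no coinvariants and is infinite
dimensional (Theorem~\ref{top}). Moreover, in every degree, a class
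restricted from genus at least $g+2$ is fixed by $\M_g$
(Corollary~\ref{stable}).

The proof is again a Lego game. Regard $\Sigma_{g,1}$ as a surface of genus
$g-1$ with one band attached. Adding a parallel band only adds a boundary
circle, and the completed cohomology does not see boundary circles. So,
inside a larger surface, we may add and remove parallel bands freely, and a
sequence of such moves can have the effect of a Dehn twist. The complex of
these moves is highly connected. We play the game on $p$ copies of
$\Sigma_{g,1}$ permuted by a rotation of $\Sigma_h$, and come back to genus
$g$ by Smith theory.

Several ingredients are borrowed. Our complex is assembled from the ordered
arc complexes used in homological stability, which go back to Ivanov
(see~\cite{Wahl}). The subgroups in Section~\ref{topgroup} are due to
Mess~\cite{Mess}. Smith theory has been applied to profinite completions
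in~\cite{BZ}, under the assumption of asphericity in all degrees.
Corollary~\ref{stable} is a counterpart of the triviality of the action on
stable completed homology of arithmetic groups, due to Calegari and
Emerton~\cite{CE}. The general plan, to prove first that an action is
trivial and then to deduce finiteness or vanishing, is the classical one for
arithmetic congruence kernels.

\medskip

Section~\ref{tools} collects the definitions and the tools.
Sections~\ref{topgroup} and~\ref{bands}, which are independent of each
other, deal with the top cohomology group and with the complex of bands.
Theorem~\ref{main} is proved in Section~\ref{gap}.

\section{First definitions and main tools}
\label{tools}

Cohomology has coefficients in $\F_p$ unless a module is shown. A
{\em topology} on a group $G$ will always have a basis at $1$ consisting of
finite index subgroups, and $\overline G$ is the corresponding completion.
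Subgroups carry the induced topology. The topology is {\em full} if all
finite index subgroups are open; the completion is then written $\widehat G$.

\begin{DEF}
The {\em completed cohomology} of $G$ is $\tH^*(G)=\varinjlim H^*(U)$, the
limit being taken over the open subgroups $U$. We call $G$ {\em acyclic} if
$\tH^k(G)=0$ for all $k>0$.
\end{DEF}

This is a contravariant functor for continuous homomorphisms, and
conjugation makes $\tH^*(G)$ a discrete $\overline G$-module. Finitely
generated free groups, finitely generated free abelian groups and surface
groups are acyclic in their full topologies. If $G$ is acyclic and of type
$FP_\infty$, then
\begin{equation}\label{good}
H^*(\overline G;W)\cong H^*(G;W)
\end{equation}
for every discrete $\F_p[\overline G]$-module $W$ (cf.\
\cite[I.2.6]{Serre}). Indeed, for finite $W$ one takes the limit of the
Hochschild--Serre spectral sequences of the open normal subgroups, and both
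sides commute with direct limits in $W$.

\begin{LEMMA}\label{extension}
Let $G\to Q$ be a continuous open surjection, whose kernel $A$ is acyclic and
of type $FP_\infty$. Then $\tH^*(Q)\to\tH^*(G)$ is an isomorphism.
\end{LEMMA}

\begin{proof}
For $U$ open in $G$, with image $U'$ in $Q$, consider the spectral sequence
$H^i(U';H^j(U\cap A))\Rightarrow H^{i+j}(U)$. If $j>0$, the finite group
$H^j(U\cap A)$ restricts to zero when $U$ is shrunk enough. So only the row
$j=0$ remains in the limit. The subgroups $U'$ are cofinal among the open
subgroups of $Q$.
\end{proof}

Let $F$ be a compact connected oriented surface with $\chi(F)<0$, and let
$\M(F)$ be its mapping class group relative to the boundary. Choose a base
point on each boundary circle.

\begin{DEF}
The {\em congruence topology} on $\M(F)$ is generated by the stabilizers of
the isomorphism classes of principal bundles over $F$ with finite structure
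group, trivialized over the base points. For a disconnected surface, $\M(F)$
is the product of the groups of the components, with the product topology.
\end{DEF}

This is the only topology we use on mapping class groups. For closed $F$ it
is the one in the introduction, and the completion is a subgroup of
$\Out(\widehat{\pi_1F})$. If $\partial F\neq\emptyset$, the completion is a
group of automorphisms of the profinite fundamental groupoid on the base
points.

An inclusion $F\subset\operatorname{int}F'$ induces a {\em continuous}
homomorphism $\M(F)\to\M(F')$. To see this, take a bundle on $F'$ and
trivialize it over the base points of $F$. A mapping class stabilizing the
restricted bundle lifts to it so as to be the identity over $\partial F$,
and the lift extends by the identity.

We shall use the following standard properties of $\pi=\pi_1F$. Its finitely
generated subgroups inherit their full topology from
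$\widehat\pi$~\cite{Scott}. The centralizer in $\widehat\pi$ of a
homotopically nontrivial simple loop $x$ is the closure
$\overline{\langle x\rangle}\cong\widehat\Z$ (\cite{Stebe} and
\cite[Proposition 3.2]{Minasyan}). The centre of $\widehat\pi$ is trivial.
We also need the procongruence Birman sequence.

\begin{Th}[\cite{Asada,Boggi09,HM}; see also \cite{Boggi20}]\label{birman}
Let $g\geq2$ and $n\geq0$. Let $\pi_n$ be the fundamental group of a closed
surface of genus $g$ with $n$ points removed, and let $\overline\Gamma_n$ be
the closure in $\Out(\widehat\pi_n)$ of its pure mapping class group
$\Gamma_n$. Then the Birman sequence induces an exact sequence
$$1\to\widehat\pi_n\to\overline\Gamma_{n+1}\to\overline\Gamma_n\to1.$$
\end{Th}

\begin{PROP}\label{capping}
Let $g\geq2$, and let $\kappa:\M_{g,n}\to\M_g$ be given by capping the
boundary circles with disks. For every subgroup $P\subset\M_g$, the map
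$\tH^*(P)\to\tH^*(\kappa^{-1}P)$ is an isomorphism. The same holds for a
finite product of capping maps.
\end{PROP}

\begin{proof}
Factor $\kappa$ as $\M_{g,n}\to\Gamma_n\to\dots\to\Gamma_0=\M_g$. We show
that each arrow is open and that its kernel has the full topology. These
properties pass to preimages of subgroups and to products with other groups,
so Lemma~\ref{extension} will conclude the proof.

By Theorem~\ref{birman}, only the first arrow needs to be considered. Its
kernel is the group $\Z^n$ of boundary twists, and we have to prove the
exactness of
$$1\to\widehat\Z^n\to\overline\M_{g,n}\to\overline\Gamma_n\to1.$$
Let $\varphi\in\overline\M_{g,n}$ have trivial image. As an automorphism of
the profinite groupoid, $\varphi$ is conjugation by a family of loops
$u_1,\dots,u_n$, one at each base point. It fixes the boundary loops $x_i$,
so $u_i\in\overline{\langle x_i\rangle}$. Thus $\varphi$ comes from
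$\widehat\Z^n$. If $\varphi=1$, the $u_i$ are central and therefore trivial.
\end{proof}

Our last tool is Smith theory. Let $C\subset\M_h$ be a subgroup of order $p$,
let $Z$ be its centralizer, and let $y\in H^2(C)$ be the reduction of the
class of the extension $\Z\to\Z\to C$. Put
\begin{equation}\label{A}
A^*=\varinjlim_N H^*(N\rtimes C),
\end{equation}
where $N$ runs over the torsion free normal congruence subgroups of $\M_h$.

\begin{PROP}\label{smith}
With the above notation:
\begin{itemize}
\item[1)] the $\F_p[y]$-module $A^*$ is generated in degrees at most
$d_p(h)+1$;
\item[2)] for each $N$ and each $n>4h-5$, the restriction
$$H^n(N\rtimes C)\to H^n((N\cap Z)\times C)$$
is surjective.
\end{itemize}
\end{PROP}

\begin{proof}
The Gysin sequences of the central extensions
$\Z\to N\rtimes\Z\to N\rtimes C$ give an exact sequence
$$A^{n-2}\xrightarrow{\ y\ }A^n\to\varinjlim H^n(N\rtimes\Z).$$
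By the Wang sequence the last term vanishes as soon as $\tH^n(\M_h)$ and
$\tH^{n-1}(\M_h)$ do. This happens for $n\geq d_p(h)+2$, which proves 1).

The group $N\rtimes C$ has virtual cohomological dimension
$4h-5$~\cite{Harer}, and its finite subgroups have order at most $p$. By
\cite[X.7.4]{Brown}, restriction identifies its mod $p$ Farrell cohomology
with the product of those of the normalizers of the subgroups of order $p$,
one for each conjugacy class. The normalizer of $C$ is $(N\cap Z)\times C$.
In degrees above $4h-5$, Farrell and ordinary cohomology agree for both
groups. This proves 2).
\end{proof}

\section{The top completed cohomology group}
\label{topgroup}

In this section we prove that the completed cohomology must vanish in
positive degrees if the action on its top group is trivial. More precisely:

\begin{Th}\label{top}
Let $g\geq2$, and suppose that $d=d_p(g)>0$. Then every congruence subgroup
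of $\M_g$ has zero coinvariants on $\tH^d(\M_g)$. In particular $\tH^d(\M_g)$
is infinite dimensional, and $\M_g$ acts on it nontrivially.
\end{Th}

The proof uses the subgroups of Mess, whose topology we have to control.

\begin{LEMMA}\label{mess}
For $g\geq2$, the group $\M_g$ contains an acyclic subgroup $P_g$ which is an
orientable Poincar\'e duality group of dimension $4g-5$.
\end{LEMMA}

\begin{proof}
For $g\geq1$ write $\Sigma_{g+1}=\Sigma_{g,1}\cup\Sigma_{1,1}$. Let $x$ be the
common boundary loop, and let $a$ be a nonseparating simple loop in
$\Sigma_{1,1}$ with the same base point. Sending the generator of $\Z$ to the
twist about $a$, we get a continuous homomorphism
$\M_{g,1}\times\Z\to\M_{g+1}$, where $\Z$ has the full topology.

\smallskip
\noindent{\bf\em Claim.} {\em This homomorphism is a topological embedding.}
\smallskip

It suffices to prove injectivity on completions. An element $(f,n)$ of
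$\overline\M_{g,1}\times\widehat\Z$ acts on $\widehat{\pi_1\Sigma_{g+1}}$
fixing $x$ and $a$. Suppose that it acts as conjugation by $u$. Then
$u\in\overline{\langle x\rangle}\cap\overline{\langle a\rangle}$, and this
intersection is trivial, as one sees in homology. So $(f,n)$ acts as the
identity. Since $\widehat{\pi_1\Sigma_{g,1}}$ injects, $f=1$, and the action
on homology gives $n=0$. The claim is proved.

\smallskip

Let $P'_1\cong\Z^2$ be the subgroup of $\M_{1,1}$ generated by the boundary
twist and by a nonseparating twist. It has the full topology. Indeed, if a
product of profinite powers of the two twists is trivial, the second
exponent vanishes by the action on homology, and the first one because the
completed fundamental group has trivial centre.

Now define inductively $P_{g+1}=P'_g\times\Z\subset\M_{g+1}$, and, for
$g\geq2$, $P'_g=\kappa^{-1}P_g\subset\M_{g,1}$. All these groups are acyclic,
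by the claim, Lemma~\ref{extension} and Proposition~\ref{capping}. The group
$P'_g$ is obtained from $P_g$ by an extension with kernel $\pi_1\Sigma_g$,
with orientation preserving monodromy, followed by a central extension by
$\Z$. Hence all of them are orientable Poincar\'e duality groups. The
dimension is $3$ for $P_2$, and grows by $4$ with the genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{top}]
Put $e=4g-5$ and $W=\tH^d(\M_g)$. It is enough to consider a torsion free
congruence subgroup $U$. The group $P=P_g\cap U$ is still acyclic, and an
orientable Poincar\'e duality group of dimension $e$.

Let $N\subset U$ run over the normal congruence subgroups of $\M_g$. The limit
of the spectral sequences of the extensions $N\to NP\to NP/N$ is
$$E_2^{i,j}=H^i(\overline P;\tH^j(\M_g))\ \Longrightarrow\
\varinjlim H^{i+j}(NP).$$
By \eqref{good} we have $E_2^{i,j}=0$ for $i>e$, and by definition the same
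holds for $j>d$. So the corner term $E_2^{e,d}$ survives. By \eqref{good} and
Poincar\'e duality it is the space of coinvariants $W_P$.

On the other hand each $NP$ is contained in $U$, which has cohomological
dimension $e$~\cite{Harer}. Since $e+d>e$, we conclude that $W_P=0$, and so
$W_U=0$. Finally, if $W$ were finite dimensional, some congruence subgroup
would act trivially on it, and $W$ would be zero.
\end{proof}

\section{The complex of parallel bands}
\label{bands}

Throughout this section $g\geq2$ and $R=\Sigma_{g,1}$. We suppose that $R$ is
embedded in $\Sigma_h$, and that $\iota$ is an orientation preserving
diffeomorphism of $\Sigma_h$ of order $m\geq1$, such that the surfaces
$\iota^iR$, for $1\leq i\leq m$, are disjoint. Their complement is connected,
of genus
$$r=h-mg,$$
and we assume $r\geq2$. Let $C=\langle\iota\rangle\subset\M_h$, and define
$A^*$ by formula \eqref{A}.

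The continuous homomorphism
$$\delta:\M(R)\to\M_h,\qquad\delta(f)=\prod_{i=1}^m\iota^if\iota^{-i},$$
has image commuting with $C$. Restriction along $\delta\times\mathrm{id}_C$
therefore gives an $H^*(C)$-linear map
$$\rho:A^*\to\tH^*(\M(R))\otimes H^*(C).$$
We are going to prove the following.

\begin{Th}\label{invariance}
Let $\alpha\in A^*$ and $j\leq r-2$. Then the component of $\rho(\alpha)$ in
$\tH^*(\M(R))\otimes H^j(C)$ is fixed by $\M(R)$.
\end{Th}

Recall that $\tH^*(\M(R))=\tH^*(\M_g)$ by Proposition~\ref{capping}. So the
case $m=1$ reads as follows.

\begin{COR}\label{stable}
For $h\geq g+2$, the group $\M_g$ acts trivially on the image of
$\tH^*(\M_h)\to\tH^*(\M_{g,1})=\tH^*(\M_g)$.
\end{COR}

The group $\M(R)$ is generated by twists about nonseparating
curves~\cite{FM}. We fix one such twist $\gamma$, and prove the invariance
under it.

\subsection{Construction and connectivity}

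Decompose $R$ as $F\cup Q$, where $F\cong\Sigma_{g-1,2}$ and $Q$ is a pant
bounded by $\partial R$ and by the two circles of $\partial F$. We do this so
that the curve of $\gamma$ is parallel to a component of $\partial F$. Thus
$\gamma$ is represented by a diffeomorphism supported in $Q$. Choose points
$b_0,b_1$ on the two circles of $\partial F$, and an arc $a\subset Q$ joining
them. The union of $F$ and of a band around $a$ is isotopic to $R$.

Let $S$ be the complement in $\Sigma_h$ of the interiors of the surfaces
$\iota^iF$. It is connected, with genus $r$ and $2m$ boundary circles.

Given a connected oriented surface $S'$, and points $c_0,c_1$ on two
different boundary circles, the {\em ordered arc complex} $\Or(S';c_0,c_1)$ is
defined as follows. A $k$-simplex is a set of $k+1$ isotopy classes of arcs
from $c_0$ to $c_1$, having representatives with disjoint interiors and
connected complement, whose anticlockwise order at $c_0$ is their clockwise
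order at $c_1$. We use two facts \cite[Section 2 and Theorem 4.9]{Wahl}:
\begin{itemize}
\item[(a)] cutting along a $k$-simplex lowers the genus by exactly $k$;
\item[(b)] if $S'$ has genus $r'$, then $\Or(S';c_0,c_1)$ is
$(r'-2)$-connected.
\end{itemize}

\begin{DEF}
For $0\leq l\leq m$, let $\B_l$ be the subcomplex of
$\prod_{i=1}^l\Or(S;\iota^ib_0,\iota^ib_1)$ formed by the cells
$\sigma=\sigma_1\times\dots\times\sigma_l$ such that the arc systems
$\sigma_i$ can be realized disjointly from each other, and with connected
total complement. The {\em complex of parallel bands} is $\B=\B_m$.
\end{DEF}

\begin{PROP}\label{connectivity}
The complex $\B$ is $(r-2)$-connected.
\end{PROP}

\begin{proof}
As $\B_0$ is a point, it suffices to show that each projection
$\B_l\to\B_{l-1}$ is $(r-1)$-connected.

Let $\sigma$ be an $s$-cell of $\B_{l-1}$, and let $S_\sigma$ be $S$ cut along
its arcs. By (a), this is a connected surface of genus $r-s$. Arcs in
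$S_\sigma$ that are isotopic in $S$ are isotopic in $S_\sigma$. Hence the
preimage of the interior of $\sigma$ is its product with
$X_\sigma=\Or(S_\sigma;\iota^lb_0,\iota^lb_1)$, which is $(r-s-2)$-connected
by (b).

The mapping cylinder of the projection is obtained from $\B_l$ by attaching,
in order of increasing $s$, the contractible spaces
$\sigma\times\operatorname{Cone}X_\sigma$ along the joins
$\partial\sigma*X_\sigma$. Each of these joins is $(r-2)$-connected. So the
cylinder is $(r-1)$-connected relative to $\B_l$.
\end{proof}

The group $C$ acts on $\B$, permuting the factors cyclically. It fixes the two
vertices
$$v=(\iota^ia)_i\qquad\text{and}\qquad v'=(\iota^i\gamma a)_i=\delta(\gamma)v.$$

\subsection{The groups carried by the cells}

For a cell $\sigma$ of $\B$, let $R_{\sigma,i}$ be the union of $\iota^iF$ and
of disjoint thin bands along the arcs of $\sigma_i$. The condition on the
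orders says that these bands are attached in parallel. Thus there is an
embedding
$$e_{\sigma,i}:R_{\sigma,i}\to\Sigma_g=R\cup\text{disk},$$
unique up to isotopy, which is $\iota^{-i}$ on $\iota^iF$ and takes the bands
to parallel bands along $a$. The complement of its image consists of
$\dim\sigma_i+1$ disks.

Let $R_\sigma$ be the union of the $R_{\sigma,i}$, and let
$G_\sigma=\M(R_\sigma)$, with its own congruence topology. The complement of
$R_\sigma$ in $\Sigma_h$ is connected, with genus $r-\dim\sigma$ and
$m+\dim\sigma$ boundary circles. Since $r\geq2$, it is neither a disk nor an
annulus, so $G_\sigma$ injects in $\M_h$ \cite[Theorem 3.18]{FM}. We identify
$G_\sigma$ with its image as a group, and only use that the inclusion is
continuous. The embeddings $e_{\sigma,i}$ define a homomorphism
$$\kappa_\sigma:G_\sigma\to(\M_g)^m.$$

\begin{LEMMA}\label{groups}
These data have the following properties.
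\begin{itemize}
\item[1)] If $\tau$ is a face of $\sigma$, there is a continuous inclusion
$G_\tau\subset G_\sigma$, and $\kappa_\sigma$ restricts to $\kappa_\tau$.
\item[2)] Conjugation by $\iota$ takes $G_\sigma$ to $G_{\iota\sigma}$, and
corresponds under the maps $\kappa$ to the cyclic shift of $(\M_g)^m$.
\item[3)] Each $\kappa_\sigma$ induces an isomorphism in completed
cohomology.
\item[4)] $G_v=G_{v'}=\prod_i\M(\iota^iR)$, and for $f\in\M(R)$ we have
$$\kappa_v\delta(f)=\Delta\kappa(f),\qquad
\kappa_{v'}\delta(f)=\Delta\kappa(\gamma^{-1}f\gamma),$$
where $\Delta:\M_g\to(\M_g)^m$ is the diagonal.
\end{itemize}
\end{LEMMA}

\begin{proof}
Removing some bands from a parallel family leaves a parallel family, so
$e_{\sigma,i}$ restricts to $e_{\tau,i}$ up to isotopy. This gives 1).
Statement 2) holds by construction, and 3) is Proposition~\ref{capping}.

As for 4), both $R_{v,i}$ and $R_{v',i}$ are isotopic to $\iota^iR$, and
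$e_{v,i}$ is $\iota^{-i}$. The map $\gamma^{-1}\iota^{-i}$ agrees with
$\iota^{-i}$ on $\iota^iF$, and takes the band of $R_{v',i}$ to the band
around $a$. Hence it is $e_{v',i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{invariance}}

Let $E$ be a contractible free $C$-complex with finite skeleta, and let $E'$
be its $(r-2)$-skeleton. For a $C$-space $X$ we write
$H_C^*(X)=H^*((E\times X)/C)$. We use a functorial model $BG$ for classifying
spaces, so that $H_C^*(BG)=H^*(G\rtimes C)$ when $C$ acts on $G$.

The complex $E'\times[0,1]$ is free and has dimension at most $r-1$. By
Proposition~\ref{connectivity}, extending over one orbit of cells at a time,
we find an equivariant map
$$\eta:E'\times[0,1]\to\B$$
equal to $v$ on one end and to $v'$ on the other. Its image lies in a finite
$C$-invariant subcomplex $\K$.

Call {\em level} a family $\lambda=(N_\sigma;L)$ of open subgroups
$N_\sigma\subset G_\sigma$, for the cells $\sigma$ of $\K$, and $L\subset\M_g$,
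such that
$$N_\tau\subset N_\sigma\ \text{ for }\tau\subset\sigma,\qquad
\iota N_\sigma\iota^{-1}=N_{\iota\sigma},\qquad
\kappa_\sigma(N_\sigma)\subset L^m.$$
The levels form a directed set. Given arbitrary open subgroups of $\M_g$ and
of all the $G_\sigma$, there is a level contained in them. Indeed $\K$ is
finite and all the maps are continuous, so finitely many intersections
produce one.

Let $Y_\lambda$ be the homotopy colimit of $\sigma\mapsto BN_\sigma$ over the
face poset of $\K$. It is glued from the spaces $\Delta^k\times BN_{\sigma_0}$,
one for each chain of cells $\sigma_0\subsetneq\dots\subsetneq\sigma_k$.
Identify $\K$ with its barycentric subdivision. By 1) and 2) of
Lemma~\ref{groups}, there is an equivariant map
$$\psi_\lambda:Y_\lambda\to\K\times BL^m.$$

\smallskip
\noindent{\bf\em Claim 1.} {\em The maps $\psi_\lambda$ induce an isomorphism
$$\varinjlim_\lambda H_C^*(\K\times BL^m)\to
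\varinjlim_\lambda H_C^*(Y_\lambda).$$}

First forget the action of $C$, and filter both spaces by the skeleta of the
subdivision of $\K$. In the limit, the map on the $E_1$ terms is a finite sum
of maps $\tH^*((\M_g)^m)\to\tH^*(G_{\sigma_0})$. These are isomorphisms by 3) of
Lemma~\ref{groups}. So we have an isomorphism in the limit for ordinary
cohomology. The limit of the Serre spectral sequences over $E/C$ then gives
the claim.

\smallskip

Now represent $\alpha$ by a class in $H_C^*(BN)$. When $\lambda$ is small
enough, all the $N_\sigma$ lie in $N$, and the inclusions define an
equivariant map $Y_\lambda\to BN$. By Claim~1, after shrinking $\lambda$, the
pull-back of $\alpha$ to $Y_\lambda$ equals $\psi_\lambda^*\theta$ for some
$\theta\in H_C^*(\K\times BL^m)$.

For $w\in\{v,v'\}$, restrict $\theta$ to the $C$-fixed subspace
$\{w\}\times B\Delta(L)$. We obtain a class
$$\theta_w\in H^*(BL\times E/C)=H^*(L)\otimes H^*(C).$$

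\smallskip
\noindent{\bf\em Claim 2.} {\em The components of $\theta_v$ and
$\theta_{v'}$ in $H^*(L)\otimes H^j(C)$ agree for $j\leq r-2$.}
\smallskip

The formula $(x,z,t)\mapsto(z,\eta(z,t),\Delta x)$ defines a homotopy
$$BL\times E'/C\times[0,1]\to(E\times\K\times BL^m)/C.$$
So $\theta_v$ and $\theta_{v'}$ agree on $BL\times E'/C$. The claim follows,
since $H^j(E/C)\to H^j(E'/C)$ is injective for $j\leq r-2$.

\smallskip

Finally, restrict the equality $\alpha=\psi_\lambda^*\theta$ to the subspaces
$BN_v$ and $BN_{v'}$ of $Y_\lambda$, and then pull it back by $\delta$ to a
small open subgroup of $\M(R)$. Writing $c(f)=\gamma^{-1}f\gamma$, statement 4)
of Lemma~\ref{groups} gives
$$\rho(\alpha)=\kappa^*\theta_v\qquad\text{and}\qquad
\rho(\alpha)=c^*\kappa^*\theta_{v'}.$$
By Claim~2, the components of $\rho(\alpha)$ with $j\leq r-2$ are fixed by
$c^*$. This proves Theorem~\ref{invariance}. \qed

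\section{The gap theorem}
\label{gap}

\subsection{The symmetric surface}

Let $g$, $h$ and $p$ be as in Theorem~\ref{main}, and put $r=h-pg\geq2$. Then
$p-1$ divides $2r$. The integer $b=2+2r/(p-1)$ is even when $p=2$, so in all
cases there are $b$ nonzero elements of $\Z/p$ with sum zero. They define a
cyclic cover of degree $p$ of the sphere with $b$ branch points, which has
genus $r$.

Remove a free orbit of disks from this cover, and glue in $p$ copies of $R$
equivariantly. We obtain $\Sigma_h$ with a diffeomorphism $\iota$ as in
Section~\ref{bands}, for $m=p$. Moreover $\iota$ has a fixed point, and the
quotient surface is $\Sigma_g=R\cup\text{disk}$. As before, $Z$ is the
centralizer of $C=\langle\iota\rangle$ in $\M_h$.

\begin{LEMMA}\label{descent}
There is a continuous homomorphism $q:Z\to\M_g$ such that $q\delta=\kappa$.
\end{LEMMA}

\begin{proof}
The preimage $O$ of $C$ in $\Aut(\pi_1\Sigma_h)$ is the orbifold fundamental
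group of the quotient. Dividing it by the subgroup generated by its torsion
gives $\pi_1\Sigma_g$. Since $\iota$ has a fixed point, $O$ is generated by
$\pi_1\Sigma_h$ and by a torsion element. So the map
$\varpi:\pi_1\Sigma_h\to\pi_1\Sigma_g$ is surjective.

A lift of $z\in Z$ to $\Aut(\pi_1\Sigma_h)$ normalizes $O$, and therefore
descends through $\varpi$. The resulting outer automorphism $q(z)$ preserves
the orientation, because the quotient map has nonzero degree. Clearly
$q\delta=\kappa$.

Let $\varphi$ be a homomorphism from $\pi_1\Sigma_g$ to a finite group. If $z$
fixes the conjugacy class of $\varphi\varpi$, then $q(z)$ fixes that of
$\varphi$, by the surjectivity of $\varpi$. Thus $q$ is continuous.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=d_p(g)>0$, and suppose by contradiction that
\begin{equation}\label{absurd}
d_p(h)\leq k+r-3.
\end{equation}
Put $W=\tH^k(\M(R))=\tH^k(\M_g)$, and let $\rho_k:A^*\to W\otimes H^*(C)$ be the
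corresponding component of $\rho$. It is $\F_p[y]$-linear.

\smallskip
\noindent{\bf\em Claim 1.} {\em The image of $\rho_k$ is pointwise fixed by
$\M(R)$.}
\smallskip

By 1) of Proposition~\ref{smith}, it is enough to consider $\alpha\in A^n$
with $n\leq d_p(h)+1$. Then $\rho_k(\alpha)\in W\otimes H^{n-k}(C)$, and
$n-k\leq r-2$ by \eqref{absurd}. So Theorem~\ref{invariance} applies.

\smallskip
\noindent{\bf\em Claim 2.} {\em For every $\beta\in W$, the class
$\beta\otimes y^{2h}$ lies in the image of $\rho_k$.}
\smallskip

Represent $\beta$ by a class in $H^k(L)$, with $L$ open in $\M_g$. By
Lemma~\ref{descent}, there is a torsion free normal congruence subgroup
$N\subset\M_h$ with $q(N\cap Z)\subset L$. The class $q^*\beta\otimes y^{2h}$
of $(N\cap Z)\times C$ has degree greater than $4h-5$. By 2) of
Proposition~\ref{smith}, it is the restriction of a class $\alpha$ of
$N\rtimes C$. Since $q\delta=\kappa$, we have
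$\rho(\alpha)=\beta\otimes y^{2h}$.

\smallskip

As $y^{2h}\neq0$, the two claims show that $\M_g$ acts trivially on $W$. This
contradicts Theorem~\ref{top}.
\end{proof}

\subsection{Back to congruence subgroups}

We restate the result as a criterion.

\begin{COR}\label{criterion}
Let $g\geq2$. Suppose that, for one $h\geq pg+2$ such that $p-1$ divides
$2(h-g)$, every mod $p$ class of degree at least $h-pg-1$ of a congruence
subgroup of $\M_h$ dies on a smaller congruence subgroup. Then, for every
congruence subgroup $U$ of $\M_g$:
\begin{itemize}
\item[1)] $H^*(\overline U;W)\cong H^*(U;W)$ for every discrete
$\F_p[\overline U]$-module $W$;
\item[2)] every normal subgroup of $p$-power index in $U$ is a congruence
subgroup.
\end{itemize}
If the hypothesis holds for every prime $p$, with $h$ depending on $p$, then
the kernel of every homomorphism from $U$ to a finite solvable group is a
congruence subgroup.
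\end{COR}

\begin{proof}
The hypothesis is $d_p(h)\leq h-pg-2$, so $d_p(g)=0$ by Theorem~\ref{main}.
Thus $U$ is acyclic, and 1) is \eqref{good}. The vanishing of $\tH^1(\M_g)$
says that every homomorphism from a congruence subgroup to $\Z/p$ has open
kernel. Applying this along a composition series gives 2) and the last
assertion.
\end{proof}

\begin{COR}
For each prime $p$ the following conditions are equivalent:
\begin{itemize}
\item[1)] $d_p(g)=0$ for all $g\geq2$;
\item[2)] $h-d_p(h)$ tends to $+\infty$ with $h$;
\item[3)] $\tH^*(\M_h)$ is finite dimensional for all sufficiently large $h$.
\end{itemize}
\end{COR}

\begin{proof}
Clearly 1) implies 3). By Theorem~\ref{top}, condition 3) gives $d_p(h)=0$ for
all large $h$, hence 2). By Theorem~\ref{main}, 2) implies 1).
\end{proof}

\begin{REM}
What is missing for $d_p=0$ is an upper bound of slope less than $1$, in place
of the slope $4$ given by Harer's theorem. Even $d_p=0$ for all $p$ would not
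yield the whole congruence subgroup property by these arguments, since they
do not see the nonabelian simple quotients of the congruence kernel.
\end{REM}

\end{document}
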